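\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ii}{\sqrt{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}


\begin{document}

\title{\bf Common submanifolds of homogeneous K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if two simply connected homogeneous K\"ahler manifolds, one of them contractible, have a common K\"ahler submanifold, then they have a common homogeneous one of the same dimension. For contractible spaces, this reduces the relativity problem in every dimension, and the existence problem for holomorphic isometries, to a question about finite-dimensional Lie algebras. We also determine when two arbitrary homogeneous K\"ahler manifolds are relatives, up to the case of two flag manifolds. In particular, two bounded symmetric domains are relatives if and only if they share a totally geodesic disc.
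\end{abstract}

\section{Introduction}

Two K\"ahler manifolds are called \emph{$d$-relatives} if some K\"ahler manifold of dimension $d$ admits holomorphic isometric immersions into both. They are \emph{relatives} if this holds for some $d\ge1$. The terminology comes from Di Scala and Loi \cite{DL} and Mossa \cite{Ms}, and the problem goes back to Calabi's work \cite{C} on isometric embeddings into complex space forms. Umehara \cite{U} showed that complex space forms of different types are never relatives. Di Scala and Loi \cite{DL} obtained the same conclusion for a bounded domain with its Bergman metric and a projective manifold. Huang and Yuan \cite{HY} did so for a bounded symmetric domain and a Euclidean space. Mossa \cite{Ms} and Loi and Mossa \cite{LM1,LM2} extended these theorems to homogeneous bounded domains, and to certain products of such domains with flat spaces and flag manifolds.

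These results separate spaces of different types. They do not say when two spaces of the same type are relatives, or how large a common submanifold can be. Within one type there is little rigidity. Mok constructed holomorphic isometries which are not totally geodesic, both from the disc into polydiscs \cite{Mo1} and from balls into domains of higher rank \cite{Mo2}. Moreover, a general homogeneous K\"ahler manifold is not a product of spaces of pure type. By the theorem of Dorfmeister and Nakajima \cite{DN}, a homogeneous K\"ahler manifold $X$ is a holomorphic fiber bundle
\begin{equation}\label{DN}
\pi:X\longrightarrow D
\end{equation}
over a homogeneous bounded domain. The fibers, with the induced metric, are K\"ahler products $(\CC^k/\Lambda)\times F$. Here $\Lambda$ is a discrete group of translations and $F$ is a flag manifold, that is, a compact simply connected homogeneous K\"ahler manifold. If $X$ is simply connected, then $\Lambda=0$, and $X$ is contractible exactly when $F$ is a point. Since relativity is a local property, we may always pass to universal covers.

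We write $\Aut(X)$ for the group of holomorphic isometries of $X$. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ and $X'$ be simply connected homogeneous K\"ahler manifolds, with $X$ contractible. Suppose that they are $d$-relatives. Then some connected solvable subgroup of $\Aut(X)\times\Aut(X')$ has an orbit $Z\subset X\times X'$ which is a complex submanifold of dimension $d$, such that the two projections of $Z$ are closed embeddings and induce the same metric on $Z$.
\end{theorem}

Thus a germ of a common submanifold, about which nothing is assumed, can be replaced by a common homogeneous submanifold of the same dimension. Mok's balls \cite{Mo2} show that ``homogeneous'' cannot be improved to ``totally geodesic''. An example in Section 3 shows that the contractibility hypothesis cannot be dropped.

A contractible $X$ carries a simply transitive triangular group $T\subset\Aut(X)$, described in Lemma \ref{triangular}. For a bounded symmetric domain it is the Iwasawa subgroup $AN$. After choosing a base point, its Lie algebra $\ft$ is identified with a tangent space of $X$, and so is also a Hermitian vector space. A \emph{$j$-subalgebra} is a real Lie subalgebra which is a complex subspace.

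\begin{corollary}\label{lie}
Let $X,X'$ be as in Theorem \ref{main}.

{\rm(i)} If $X'$ is also contractible, then $X$ and $X'$ are $d$-relatives if and only if there is a unitary Lie algebra isomorphism between $j$-subalgebras of $\ft$ and $\ft'$ of complex dimension $d$.

{\rm(ii)} If a nonempty open subset of $X$ admits a holomorphic isometric immersion into $X'$, then $X$ admits a closed holomorphic isometric embedding into $X'$ which is equivariant for a homomorphism $T\to\Aut(X')$.
\end{corollary}

Part (ii) concerns Calabi's immersion problem for homogeneous manifolds, which Di Scala, Ishi and Loi \cite{DIL} studied when the target is a complex space form. For $d=1$, our method gives a criterion with no contractibility hypothesis.

\begin{theorem}\label{three}
Let $X,X'$ be simply connected homogeneous K\"ahler manifolds, with fibers $\CC^k\times F$ and $\CC^{k'}\times F'$ in \eqref{DN}. They are relatives if and only if at least one of the following holds:

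{\rm(i)} $k>0$ and $k'>0$;

{\rm(ii)} both contain a Poincar\'e disc of the same curvature as a closed K\"ahler submanifold which is an orbit of a subgroup of holomorphic isometries;

{\rm(iii)} $F$ and $F'$ are relatives.
\end{theorem}

For an irreducible bounded symmetric domain $\Omega$ with generic norm $\mathcal N$, put $\omega_\Omega=-\ii\partial\bar\partial\log\mathcal N$. The Bergman metric is $\gamma\,\omega_\Omega$, where $\gamma$ is the genus of $\Omega$.

\begin{corollary}\label{symmetric}
Let
$$X=\CC^k\times\prod_i(\Omega_i,a_i\omega_{\Omega_i})\times F,\qquad
X'=\CC^{k'}\times\prod_j(\Omega'_j,a'_j\omega_{\Omega'_j})\times F'$$
be Hermitian symmetric spaces, where the $\Omega_i,\Omega_j'$ are irreducible bounded symmetric domains, $a_i,a_j'>0$, and $F,F'$ are of compact type. Then $X$ and $X'$ are relatives if and only if $k,k'>0$, or $F$ and $F'$ are relatives, or
\begin{equation}\label{numerical}
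\sum_i a_im_i=\sum_j a'_jm'_j>0
\end{equation}
for some integers $0\le m_i\le\operatorname{rank}\Omega_i$ and $0\le m'_j\le\operatorname{rank}\Omega'_j$. In the last case they share a totally geodesic disc.
\end{corollary}

For instance, two irreducible domains of ranks $r,r'$ and genera $\gamma,\gamma'$, with their Bergman metrics, are relatives exactly when $\gamma'\le r\gcd(\gamma,\gamma')$ and $\gamma\le r'\gcd(\gamma,\gamma')$. We do not classify relatives among general flag manifolds. Products of projective spaces are treated in Section 3.

The proof has three steps. First, every simply connected homogeneous K\"ahler manifold is open in an algebraic variety on which its metric is rational. Second, a common submanifold can be replaced by an algebraic one. This step follows the algebraicity method of \cite{HY}, in the form given to it by Xiao \cite{X} for bounded symmetric domains. Third, every algebraic subvariety has a limit under automorphisms which is homogeneous up to a compact factor (Theorem \ref{limit}). The closest earlier result is the theorem of Chan and Mok \cite{CM2} that a curve leaving a bounded symmetric domain is asymptotically totally geodesic. To treat all dimensions, we use a closed orbit in a Chow variety together with Gromov's $L^2$ vanishing theorem \cite{G}.

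\section{Proof of Theorem \ref{main}}

We begin with a lemma that will be used twice. Elements of the Lie algebra of a group of isometries are regarded as Killing fields.

\begin{lemma}\label{span}
Let a connected Lie group $G$ act effectively and transitively, with compact isotropy, by holomorphic isometries on a K\"ahler manifold $(X,\omega)$. If the $(1,0)$-parts of the fields in $[\fg,\fg]$ do not span $T^{1,0}X$, then $X$ carries a nonzero $G$-invariant parallel $(1,0)$-form.
\end{lemma}

\begin{proof}
Choose a nonzero $(1,0)$-covector $\alpha_o$ at a point $o$ which annihilates these fields. The linear form $\chi(\xi)=\alpha_o(\xi^{1,0}(o))$ on $\fg\otimes\CC$ vanishes on commutators, so it is $G$-invariant. By transitivity, it vanishes on every $\xi$ whose $(1,0)$-part has a zero. Hence there is a $(1,0)$-form $\alpha$ on $X$ with $\alpha(\xi^{1,0})\equiv\chi(\xi)$. This form is holomorphic, $G$-invariant and closed.

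Define real vector fields $Y_1,Y_2$ by $\iota_{Y_1}\omega=\operatorname{Re}\alpha$ and $\iota_{Y_2}\omega=\operatorname{Im}\alpha$. They are $G$-invariant and symplectic, and $Y_2=\pm JY_1$. Since $\omega(Y_1,Y_2)$ is constant, $[Y_1,Y_2]=0$. By averaging, choose $\xi_1,\xi_2\in\fg$ fixed by the isotropy group at $o$, with $\xi_i(o)=Y_i(o)$. From $[\xi_i,Y_j]=0$ we get
$$[\xi_1,\xi_2](o)=-[Y_1,Y_2](o)=0.$$
Thus $\kappa=[\xi_1,\xi_2]$ lies in the isotropy algebra, and so commutes with $\xi_1$ and $\xi_2$. By Jacobson's lemma $\operatorname{ad}\kappa$ is nilpotent. It is also semisimple, because the isotropy group is compact. So $\kappa$ is central, and as it vanishes at $o$, it is zero.

Let $\rho$ be the Ricci form. For a holomorphic Killing field $\xi$, the form $\iota_\xi\rho$ is a constant multiple of $d(\operatorname{div}J\xi)$. The flow of $\xi_2$ preserves $\operatorname{div}J\xi_1$, so $\rho(\xi_1,\xi_2)=0$. Therefore $\operatorname{Ric}(Y_1,Y_1)=0$ at $o$, and hence everywhere. The form $\operatorname{Re}\alpha$ is harmonic and has constant norm, so Bochner's formula gives $\nabla\alpha=0$.
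\end{proof}

Now let $(X,\omega)$ be a simply connected homogeneous K\"ahler manifold of dimension $n$, and let $G$ be the identity component of $\Aut(X)$. The fibers of \eqref{DN} are the common level sets of the bounded holomorphic functions on $X$. So $G$ permutes them and acts on $D$.

Let $\cE$ be the space of real functions $f$ whose Hamiltonian field $\xi_f$, defined by $\iota_{\xi_f}\omega=df$, lies in $\fg$. It is a finite-dimensional Lie algebra under the Poisson bracket, and $\cE/\RR\cong\fg$. For $o\in X$, let $\varphi(z,\bar w)$ be the polarized diastasis at $o$. This is the holomorphic function near $(o,\bar o)$ determined by
$$\omega=\ii\partial\bar\partial\varphi(z,\bar z),\qquad \varphi(z,\bar o)=\varphi(o,\bar w)=0.$$

\begin{lemma}\label{model}
The manifold $X$ is an open subset of a smooth quasi-projective variety $V$ in such a way that:

{\rm(a)} $G$ is the identity component of a real algebraic subgroup of $GL(\cE)$, which acts algebraically on $V$ by projective transformations;

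{\rm(b)} for each $o$, the first derivatives of $\varphi$ are rational in $(z,\bar w)$.
\end{lemma}

\begin{proof}
Put $E=\cE\otimes\CC$, and let $v_f$ be the $(1,0)$-part of $\xi_f$ for $f\in E$. It is holomorphic and satisfies
\begin{equation}\label{ham}
\iota_{v_f}\omega=\bar\partial f.
\end{equation}
Hence $f-\ii v_f\varphi$ is holomorphic near $o$. Polarizing, and then putting $w=o$ to identify this function, we obtain
\begin{equation}\label{moment}
f(z,\bar w)=\ii\,(v_f\varphi)(z,\bar w)+f(z,\bar o).
\end{equation}
Define
$$P_z=\{f\in E:\ f(z)=0,\ v_f(z)=0\}.$$
By transitivity, $f\mapsto(f(z),df(z))$ maps $E$ onto $\CC\oplus(T_z^*X\otimes\CC)$. So $P_z$ has codimension $n+1$, and $P_z+\overline{P_z}$ has codimension one. By \eqref{moment}, $P_z$ is also defined by the holomorphic conditions $v_f(z)=0$ and $f(z,\bar o)=0$. Thus $P:z\mapsto P_z$ is a $G$-equivariant holomorphic map into a Grassmannian of $E$.

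For $z,w$ near $o$, \eqref{moment} and its conjugate show that $f\mapsto f(z,\bar w)$ annihilates $P_z+\overline{P_w}$. It is the unique such functional taking the value $1$ on the constant function $1$. By Cramer's rule,
\begin{equation}\label{rational}
f(z,\bar w)\ \text{ is a rational function of }\ (P_z,\overline{P_w}).
\end{equation}
The differentials $df$ span the cotangent spaces, so $P$ is an immersion.

There is no nonzero $G$-invariant parallel $(1,0)$-form on $X$. Indeed, such a form would split off a flat de Rham factor $\CC$, whose rotations belong to $G$ and do not preserve the form. By Lemma \ref{span}, the fields $v_f$ with $f\in[E,E]$ therefore span $T^{1,0}X$. The derived algebra of a linear Lie algebra is algebraic \cite[\S7]{B}, so $\operatorname{ad}[E,E]$ is the Lie algebra of a connected algebraic subgroup of $GL(E)$. Its fundamental fields on the Grassmannian are tangent to $P(X)$ and span its tangent spaces. Hence $P(X)$ is an open subset of one orbit $V$ of this group. Since $G$ normalizes the group, it preserves $V$.

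We next show that $P$ is injective. The functions $f$ and the fields $v_f$ descend to $O=P(X)$, and by \eqref{ham} so does $\omega$. Thus $O$ is a homogeneous K\"ahler manifold and $P:X\to O$ is a covering. Apply \eqref{DN} to $O$, and consider a fiber $(\CC^k/\Lambda)\times F$. The fields of $\fg$ tangent to this fiber span its tangent spaces, so the differentials of their Hamiltonians span its cotangent spaces. On $\CC^k$ these Hamiltonians are $\Lambda$-periodic polynomials of degree at most two. They are therefore constant in every direction belonging to $\Lambda$, which forces $\Lambda=0$. Hence $O$ is simply connected and $P$ is injective. From now on we identify $X$ with $O$.

The fields $v_f$ are algebraic on $V$ and span its tangent spaces. So \eqref{moment} and \eqref{rational} show that the $z$-derivatives of $\varphi$ are rational. The $\bar w$-derivatives are rational by Hermitian symmetry. This proves (b).

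For (a), let $A$ be the real algebraic group of Lie algebra automorphisms of $\cE$ that fix $1$ and preserve $V$. It contains $G$. By \eqref{ham} and the construction in \eqref{rational}, its action on $V$ preserves the rational form $\omega$. An element of its Lie algebra thus defines a holomorphic Killing field on the complete manifold $X$, that is, an element of $\fg$. If this field is zero, then the element acts trivially on $\cE$, again by \eqref{rational}. Hence $A$ and $G$ have the same Lie algebra.
\end{proof}

By the Levi and Iwasawa decompositions of a real algebraic group \cite{OV}, we have $G=TK$. Here $K$ is compact, and $T$ is the identity component of an algebraic subgroup which is triangular in a suitable real basis of $\cE$. The elements of $T$ have positive eigenvalues on $\cE$. Every connected subgroup of $T$ is closed and diffeomorphic to a Euclidean space, and $T$ has no nontrivial compact subgroup.

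\begin{lemma}\label{triangular}
The group $T$ acts freely, properly and cocompactly on $X$, and it acts transitively if $X$ is contractible. The kernel $N$ of its action on $D$ is connected, and $S=T/N$ acts simply transitively on $D$. On each fiber $\CC^k\times F$, the group $N$ acts by translations of $\CC^k$.
\end{lemma}

\begin{proof}
The first assertion follows from the properness of the action of $G$ and from $G=TK$. It gives $X\cong T\times(X/T)$ with $X/T$ a closed manifold, which must be a point if $X$ is contractible.

The isotropy groups of a homogeneous bounded domain are maximal compact \cite{PS}, so $K$ fixes a point of $D$. Hence $T$ is transitive on $D$. Suppose that $t\in T$ fixes $x\in D$. Its differential at $x$ is unitary for the Bergman metric. It also has positive eigenvalues, because $T_xD$ is a quotient of $\fg$. So the differential is the identity, and $t\in N$. Thus $S$ is simply transitive, and $N$ is connected since $D$ is simply connected.

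Let $n_s$ be a one-parameter subgroup of $N$. On a fiber we can write $n_s=\tau_s\kappa_s$, where $\tau_s$ is a translation, $\kappa_s$ lies in a compact group of isometries, and the two commute. On the Hamiltonians of the holomorphic Killing fields of the fiber, $\tau_s$ is unipotent and $\kappa_s$ is semisimple with eigenvalues of modulus one. Consider the restrictions of those $f\in\cE$ for which $\xi_f$ is tangent to the fiber. They form an $n_s$-invariant subspace on which $n_s$ has positive eigenvalues. By the Jordan decomposition, $\kappa_s$ fixes all of them. Their differentials span the cotangent spaces of the fiber, so $\kappa_s$ is the identity.
\end{proof}

We shall use the following facts from \cite{PS}. Since $S$ is split solvable and simply transitive, $D$ is equivariantly biholomorphic to a Siegel domain
\begin{equation}\label{siegel}
\{(z,u):\ \operatorname{Im}z-\Psi(u,u)\in\mathcal C\}
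\end{equation}
on which $S$ acts by affine maps. Here $\mathcal C$ is an open convex cone containing no line and $\Psi$ is a $\mathcal C$-positive Hermitian map. The Bergman form of $D$ is $d\theta$ for an $S$-invariant, hence bounded, $1$-form $\theta$.

For the rest of this section, $Y$ denotes either $X$ or the product $X\times X'$. In the second case, the symbols $V,T,N,S,D$ and $\pi$ refer to the products of the corresponding objects for the two factors, and we put
$$\eta=\omega-\omega'.$$
We call an analytic subset of an open set in $X\times X'$ \emph{null} if $\eta$ vanishes on its regular part. On a null submanifold, both projections are immersions and induce the same metric. So $X$ and $X'$ are $d$-relatives exactly when there is a null submanifold of dimension $d$.

The next lemma is the version for our setting of \cite[\S2.2]{X}.

\begin{lemma}\label{zariski}
If $X$ and $X'$ are $d$-relatives, there is an irreducible projective variety $W\subset\overline V$ of dimension $d$ such that $W\cap Y$ is nonempty and null.
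\end{lemma}

\begin{proof}
Let $\Sigma$ be a small connected null submanifold of dimension $d$ through a point $o$. Let $\Phi$ be the difference of the polarized diastases of the two factors at $o$. Then $\Phi(z,\bar w)=0$ for $z,w\in\Sigma$. Let $W_1$ be the Zariski closure of $\Sigma$, which is irreducible.

Fix $w\in\Sigma$ and a $(1,0)$-vector $v$ tangent to $\Sigma$ at $w$. By Lemma \ref{model}(b), the function $z\mapsto(\bar v\Phi)(z,\bar w)$ is rational and regular near $o$. It vanishes on $\Sigma$, and hence on $W_1$ near $o$. Since $\Phi(z,\bar o)=0$, integration along $\Sigma$ gives $\Phi(z,\bar w)=0$ for $z\in W_1$ near $o$ and $w\in\Sigma$.

Now fix a regular point $z$ of $W_1$ near $o$ and a $(1,0)$-vector $v$ tangent to $W_1$ at $z$. The rational function $\bar w\mapsto(v\Phi)(z,\bar w)$ vanishes for $w\in\Sigma$, and hence for $w\in W_1$ near $o$. Differentiating in $\bar w$, we see that $\eta$ vanishes on an open subset of the regular part of $W_1$. Since $\eta$ is rational and $W_1$ is irreducible, $W_1\cap Y$ is null. We take for $W$ an irreducible $d$-dimensional subvariety of $W_1$ through a regular point of $W_1\cap Y$.
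\end{proof}

We now move $W$ by the group $T$. Convergence of cycles refers to the classical topology of the Chow variety. It implies convergence of the supports and of the currents of integration. The support of a cycle $c$ is denoted by $|c|$.

\begin{lemma}\label{cocompact}
Let $W\subset\overline V$ be an irreducible projective variety meeting $Y$. There are $t_\nu\in T$, a cycle $c=\lim t_\nu W$ with $|c|\cap Y\neq\emptyset$, and a connected subgroup $H\subset T$ which preserves $|c|\cap Y$ and acts cocompactly on it.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the closure of the $T$-orbit of $W$ in the Chow variety. It is compact and semialgebraic, and $T$ acts semialgebraically on it. Let $\mathcal Z^+$ be the invariant subset of cycles that meet $Y$, and choose $c\in\mathcal Z^+$ whose orbit has the least possible dimension. The frontier of a semialgebraic set has smaller dimension than the set \cite[\S2.8]{BCR}. Hence $Tc$ is locally closed, and it is closed in $\mathcal Z^+$. If $T_c$ is the stabilizer of $c$, then $T/T_c\to Tc$ is a homeomorphism.

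Let $y_\nu\in|c|\cap Y$. By Lemma \ref{triangular}, after passing to a subsequence there are $g_\nu\in T$ such that $g_\nu y_\nu$ converges to some $y\in Y$. We may also assume that $g_\nu c$ converges. The limit contains $y$, so it lies in $\mathcal Z^+$ and therefore in $Tc$. Thus $g_\nu=b_\nu h_\nu$, with $b_\nu$ convergent in $T$ and $h_\nu\in T_c$. It follows that $h_\nu y_\nu$ converges in $Y$. So $T_c$ acts cocompactly on $|c|\cap Y$. Being semialgebraic, $T_c$ has finitely many components, and we let $H$ be its identity component.
\end{proof}

The passage from cocompactness to homogeneity rests on the next lemma.

\begin{lemma}\label{L2}
Let $M$ be a connected closed complex submanifold of $D$. If a connected subgroup $\bar H\subset S$ preserves $M$ and $M/\bar H$ is compact, then $M$ is an orbit of $\bar H$.
\end{lemma}

\begin{proof}
We may assume that $e=\dim_\CC M>0$. Give $M$ the restriction of the Bergman metric of $D$, and let $\mathcal H^p(M)$ be the space of $L^2$ harmonic $p$-forms. The metric is complete, and its K\"ahler form is the differential of a bounded form. Gromov's theorem \cite[Theorem 1.4.A]{G} then gives
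\begin{equation}\label{gromov}
\mathcal H^p(M)=0\qquad\text{for }p\neq e.
\end{equation}

On the other hand, $\mathcal H^e(M)\neq0$. To see this, use a bounded realization of $D$ and fix $x\in M$. The weight $|z|^2+2e\log|z-x|$ is strictly plurisubharmonic and bounded above on the Stein manifold $M$. Solving $\bar\partial$ with this weight \cite{De}, we correct a cut-off local holomorphic $e$-form to a global $L^2$ holomorphic $e$-form which does not vanish at $x$. Such a form is harmonic.

Put $B=M/\bar H$ and $b=\dim_\RR B$. Since $\bar H$ is contractible, the principal bundle $M\to B$ is trivial. So $M\cong\bar H\times B$, and $B$ is a closed connected orientable manifold. Consider on $\bar H\times B$ the product of a left-invariant metric and a metric on $B$. Both this metric and the metric of $M$ are invariant under a cocompact group, so they are uniformly equivalent. On a complete manifold, $\mathcal H^*$ is the reduced $L^2$ cohomology, which is unchanged under uniform equivalence. Separation of variables therefore gives
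$$\mathcal H^*(M)\cong\mathcal H^*(\bar H)\otimes H^*(B,\CC).$$
Since $\mathcal H^e(M)\ne0$, we have $\mathcal H^p(\bar H)\neq0$ for some $p$. Both $H^0(B,\CC)$ and $H^b(B,\CC)$ are nonzero, so $\mathcal H^p(M)$ and $\mathcal H^{p+b}(M)$ are nonzero. By \eqref{gromov}, $b=0$.
\end{proof}

\begin{theorem}\label{limit}
In the situation of Lemma \ref{cocompact}, let $Z$ be a connected component of $|c|\cap Y$. Then $Z=H\cdot C$, where $C$ is a connected compact analytic subset of the flag factor of one fiber of $\pi$, and $H\times C\to Z$ is a homeomorphism. In particular, if $Y$ is contractible, then $Z$ is an orbit of $H$.
\end{theorem}

\begin{proof}
The set $Z$ is a closed analytic subset of $Y$, it is $H$-invariant, and $Z/H$ is compact. Put $H_1=H\cap N$ and $\bar H=H/H_1\subset S$. Both groups are connected. Since $\bar H$ acts properly on $D$, the part of $Z$ lying over any compact subset of $D$ is compact modulo $H_1$.

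\medskip
\emph{Step 1: $\pi(Z)$ contains an $\bar H$-orbit which is a complex submanifold.} Choose a nonempty connected closed $H$-invariant analytic subset $Z_0\subset Z$ of least dimension. Its singular locus is invariant, hence empty. For the same reason, $\pi|_{Z_0}$ has constant rank.

The set $M=\pi(Z_0)$ is closed in $D$ and compact modulo $\bar H$. Let $x\in M$. By the compactness modulo $H_1$ noted above, a neighborhood of $x$ in $M$ is covered by the images of finitely many small open subsets of $Z_0$ centered over $x$. By the rank theorem, each image is a complex submanifold through $x$. Hence $M$ is analytic. The inverse image in $Z_0$ of its singular locus is a proper invariant analytic subset, so $M$ is smooth. By Lemma \ref{L2}, $M$ is an orbit of $\bar H$.

\medskip
\emph{Step 2: $\pi(Z)=M$.} Use the realization \eqref{siegel}. The complete K\"ahler manifold $M$ has no nonzero parallel $(1,0)$-form, since every holomorphic map $\CC\to D$ is constant. By Lemma \ref{span}, the commutators of the Lie algebra of $\bar H$ span $T^{1,0}M$ over $\CC$. They generate a unipotent complex algebraic group of affine maps, and $M$ is open in one of its orbits $M^a$. This orbit is Zariski closed \cite[Proposition 4.10]{B}. Since $M$ is also closed in $D$, it is a connected component of $M^a\cap D$.

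Choose a basis $\ell_1,\dots,\ell_m$ of linear forms lying in the interior of the dual cone of $\mathcal C$, and put $q=\prod_j(\ell_j(z)+\ii)$. On $D$ we have $|q|\geq 1$, and every coordinate function is bounded by a constant multiple of $|q|$. Dividing the equations of $M^a$ by a power of $q$, we see that $M^a\cap D$ is the common zero set of finitely many bounded holomorphic functions on $D$.

Now put
$$\psi(x)=\sup\{|f(x)|:\ f\in\mathcal O(D),\ |f|\le1,\ f|_M=0\}.$$
This function is continuous, plurisubharmonic and $\bar H$-invariant. Its zero set contains $M$ and lies in $M^a$. As $Z/H$ is compact, $\psi\circ\pi$ attains a maximum on the connected analytic set $Z$. It is therefore constant on $Z$, and it vanishes on $Z_0$. Thus the connected set $\pi(Z)$ lies in $M^a\cap D$, and so $\pi(Z)=M$.

\medskip
\emph{Step 3: the fibers.} Fix $x\in M$, write the fiber of $Y$ over $x$ as $\CC^k\times F$, and let $Z_x$ be its intersection with $Z$. By Step 2, $Z_x/H_1\cong Z/H$ is compact and connected. By Lemma \ref{triangular}, $H_1$ acts on the fiber as the group of translations by a real subspace $L\subset\CC^k$. Being analytic, $Z_x$ is also invariant under $L+\ii L$. Compactness of $Z_x/L$ then forces $L=L+\ii L$.

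So $Z_x/L$ is a connected compact analytic subset of $(\CC^k/L)\times F$, and its projection to $\CC^k/L$ is a point. Hence $Z_x=H_1\cdot C$ with $C\subset\{a\}\times F$ for some $a\in\CC^k$. Since $H$ acts freely and properly, $H\times C\to Z$ is a homeomorphism.
\end{proof}

We can now prove Theorem \ref{main}. For the moment, let $X$ and $X'$ be any simply connected homogeneous $d$-relatives. Take $W$ from Lemma \ref{zariski}, and then $c$ and $Z=H\cdot C$ from Lemma \ref{cocompact} and Theorem \ref{limit}. The set $Z$ has pure dimension $d$, so
\begin{equation}\label{dimension}
\dim_\RR H+2\dim_\CC C=2d.
\end{equation}
The group $T$ preserves $\eta$. Hence, for every $(d-1,d-1)$-form $\beta$ with compact support in $Y$,
$$\int_c\eta\wedge\beta=\lim_{\nu\to\infty}\int_{t_\nu W}\eta\wedge\beta=0.$$
Since $\beta$ is arbitrary, $Z$ is null. The regular part of $Z$ is dense and $H$-invariant, so it meets $C$ in a dense open set. Thus $C\subset F\times F'$ is null as well.

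Suppose that $X$ is contractible. Then $F$ is a point and $\eta$ is negative definite on $F\times F'$. So $C$ is a point, and $Z$ is an orbit of $H$. Its two projections are immersions inducing the same metric. It follows that the projections of $H$ to the triangular groups of $X$ and $X'$ have injective differentials. Their images are closed and simply connected, so these projections are isomorphisms onto closed subgroups. By Lemma \ref{triangular}, the projections of $Z$ are closed embeddings. This proves Theorem \ref{main}.\qed

\section{Further remarks}

We first deduce the remaining statements of the Introduction. Here $T$ and $T'$ again denote the triangular groups of $X$ and $X'$.

\begin{proof}[Proof of Corollary \ref{lie}]
The group $H$ constructed above lies in $T\times T'$. In (i), $T\times T'$ is transitive, so after conjugating $H$ we may assume that $Z$ passes through the base point. The Lie algebra of $H$ is then the graph of a unitary isomorphism between $j$-subalgebras. Conversely, such a graph generates a subgroup whose orbit through the base point is a null complex submanifold.

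In (ii), apply Theorem \ref{main} with $d=\dim X$. The projection $H\to T$ is then an isomorphism, and $Z$ is the graph of the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Each of the three conditions clearly implies that $X$ and $X'$ are relatives. For the converse, use the construction at the end of Section 2 with $d=1$. By \eqref{dimension}, there are two cases.

If $C$ is a curve, it is a null curve in $F\times F'$, and (iii) holds. Otherwise $Z$ is an orbit of a two-dimensional group $H$, and both projections are closed embeddings as before. If $\pi$ is constant on $Z$, then $H$ acts by translations and $Z$ is a null line in $\CC^k\times\CC^{k'}$, which gives (i). If $\pi$ is not constant on $Z$, then $Z$ is a simply connected homogeneous Riemann surface with a nonconstant bounded holomorphic function. It is therefore a Poincar\'e disc, which gives (ii).
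\end{proof}

\begin{proof}[Proof of Corollary \ref{symmetric}]
Let $\omega_\Delta$ be the metric $\omega_\Omega$ of the unit disc. By the polydisc theorem, $\Omega$ contains a totally geodesic disc with metric $m\omega_\Delta$ for each integer $1\le m\le\operatorname{rank}\Omega$. So \eqref{numerical} yields a common totally geodesic disc.

It remains to show that the disc in the proof of Theorem \ref{three} yields \eqref{numerical}. Identify it with the upper half-plane, with $H$ acting as the group $\tau\mapsto a\tau+b$. Its map $f$ to any de Rham factor of $X$ or $X'$ is equivariant. Hence $f$ pulls back the metric of that factor to a multiple of $\omega_\Delta$. For flat and compact factors this multiple is zero, by Calabi's theorem \cite{C} and the projective embedding of the compact factors.

For a factor $\Omega$, write $f^*\omega_\Omega=m\omega_\Delta$. We must show that $m$ is an integer with $m\le\operatorname{rank}\Omega$. This is known \cite{CM1}, and in our situation the proof is short. The generator $e$ of the translations $\tau\mapsto\tau+b$ acts by a nilpotent element of the Lie algebra of $\Aut(\Omega)$. In the compact dual, $f(\tau)=\exp((\tau-\ii)e)f(\ii)$, so $f$ is rational. Polarization gives
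$$\partial_\tau\partial_{\bar\sigma}\log\mathcal N\big(f(\tau),\overline{f(\sigma)}\big)=m\,\partial_\tau\partial_{\bar\sigma}\log(\tau-\bar\sigma).$$
Thus $m$ is the order of a rational function along $\tau=\bar\sigma$, and so is an integer. The holomorphic sectional curvatures of $\Omega$ are at most the curvature of $(\operatorname{rank}\Omega)\,\omega_\Delta$. The Gauss equation then gives $m\le\operatorname{rank}\Omega$.
\end{proof}

We close with the compact case. Here $T$ is trivial, and the proof of Theorem \ref{three} shows that two flag manifolds are relatives exactly when their product contains a compact null curve. For products of projective spaces this gives an explicit answer. Relativity of two projective spaces was studied earlier by Cheng, Di Scala and Yuan \cite{CDY}. Put $\omega_{\PP^n}=\ii\partial\bar\partial\log\sum|z_j|^2$.

\begin{theorem}\label{projective}
The products $\prod_i(\PP^{n_i},a_i\omega_{\PP^{n_i}})$ and $\prod_j(\PP^{n'_j},a'_j\omega_{\PP^{n'_j}})$ are relatives if and only if $\sum a_im_i=\sum a'_jm'_j>0$ for some integers $0\le m_i\le n_i$ and $0\le m_j'\le n_j'$.
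\end{theorem}

\begin{proof}
Sufficiency follows by using Veronese curves of degrees $m_i$ and $m'_j$. For necessity, let $R$ be the normalization of an irreducible compact null curve. For each factor, with corresponding map $f$ from $R$, form the section $h(z,\bar w)=\langle f(z),f(w)\rangle$ on the product of $R$ with its conjugate. Since $h(z,\bar z)>0$, the divisor of $h$ contains no fiber of either projection. The divisor is nonempty if $f$ is not constant.

Let $\Gamma$ be a component of one of these divisors, and let $m_i,m'_j$ be its multiplicities in all of them. Near a general point of $\Gamma$, choose coordinates on the two factors in which $\Gamma=\{z=\bar w\}$. Comparing double poles in the polarized metric identity gives $\sum a_im_i=\sum a'_jm'_j>0$. If $h$ has multiplicity $m$, the matrix $(\partial_z^p\partial_{\bar w}^qh)_{0\le p,q\le m}$ at this point is antitriangular with nonzero antidiagonal entries. So $f$ and its first $m$ derivatives are linearly independent, and $m$ is at most the dimension of the factor.
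\end{proof}

Together with Corollary \ref{symmetric}, this decides relativity for all Hermitian symmetric spaces whose compact factors are projective spaces. In particular, it does so for all products of complex space forms.

Finally, Theorem \ref{main} fails when both manifolds are compact. Let $X$ be the Grassmannian $G(2,5)\subset\PP^9$ with the induced metric, and let $X'=\PP^8$. The hyperplane sections of $X$ show that $X$ and $X'$ are $5$-relatives. By Calabi's rigidity theorem, every common submanifold lies in a hyperplane of $\PP^9$. A closed common submanifold of dimension five is thus a smooth hyperplane section of $X$, which is a Fano manifold of Picard number one and index four. The homogeneous Fano fivefolds of Picard number one are $\PP^5$, the quadric and the adjoint variety of $G_2$, whose indices are six, five and three. So no such section is homogeneous, and the compact factor $C$ in Theorem \ref{limit} cannot be avoided.

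\end{document}
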